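# Analyticity of Light-Cone Wavefunctions and the Diagonal Representation of Deeply Virtual Compton Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which light-cone wavefunctions can occur in the overlap representation of deeply virtual Compton scattering. If the generalized parton distributions $H$ and $E$ derive from double distributions that are analytic in $t$, we prove that every Fock component is holomorphic in the struck quark's momentum fraction $x$, in an explicit complex domain. In particular, parton densities are real analytic on $0<x<1$. For states sufficiently localized in impact parameter we obtain a necessary and sufficient condition: the parton-number conserving overlap has a Lorentz covariant completion if and only if a weighted wavefunction is holomorphic, with at most power growth, in the disk $|x-\frac12|<\frac12$. When the boundary values are square integrable, the pair-annihilation term is a diagonal overlap along the boundary circle, up to contributions of $D$-term type. A one-loop model shows that the opening angle of the general domain is optimal.

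## 1 Introduction

Deeply virtual Compton scattering, $\gamma^*p\to\gamma p$ at large photon virtuality, measures the interference of different parton configurations in the proton. At leading power its amplitude is a convolution in $x$ of a hard kernel with generalized parton distributions such as $H(x,\zeta,t)$ and $E(x,\zeta,t)$ [1].

Brodsky, Diehl and Hwang [2], and Diehl, Feldmann, Jakob and Kroll [3], expressed these distributions through light-cone wavefunctions. For $\zeta<x<1$ the overlap is diagonal in parton number. For $0<x<\zeta$ a quark-antiquark pair is annihilated and the overlap is of the type $n+1\to n-1$. Lorentz invariance ties the two regions together, since both must come from one double distribution [1,4]. We call a choice of the off-diagonal term with this property a *covariant completion* of the diagonal overlap. The representation of [2,3] does not say which wavefunctions admit one.

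Several parts of this problem have been solved. Pobylitsa derived the general positivity bounds [5] and constructed families of covariant solutions, noting that his ansatz is not exhaustive [6]. Hwang and Müller found covariant forms for two-body wavefunctions [7], and Müller argued that some popular forms fail [8]. Chouika, Mezrag, Moutarde and Rodríguez-Quintero showed that a completion is unique up to terms of $D$-term type, and computed it numerically [9]. Their method underlies current pion models [10]. Müller gave contour integrals for the completion, assuming that suitable auxiliary functions are Laplace transforms [11]. Analytic properties have also been studied for structure functions in perturbation theory [12] and for wavefunctions in covariant light-front dynamics [13].

To our knowledge, neither the necessity of analyticity in $x$ nor an exact criterion for the existence of a completion has been established. We prove both.

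* Theorem 1 shows that the overlap and double distribution representations, together with analyticity in $t$, force the wavefunctions to be holomorphic in $x$. It uses no perturbation theory and no truncation of the Fock expansion.
* Theorem 2 is the necessary and sufficient condition, for states that decay fast enough in impact parameter.
* Theorem 3 gives conditions on the wavefunction under which the $n+1\to n-1$ overlap is a convergent diagonal integral of the type found in [11]. It also gives a bound in that region.

Two ingredients come from other fields. Positivity converts analyticity of a two-point function into analyticity of a state vector, as in proofs of the Reeh–Schlieder property [14]. Radon transforms are analytic in certain directions, a fact used by Boman and Quinto [15].

Section 2 writes the diagonal overlap as a scalar product, and Section 3 derives the properties of double distributions that we need. Section 4 proves analyticity. Section 5 gives the converse and the diagonal representation. Section 6 treats a one-loop model and factorized models, and Section 7 summarizes. The Appendix translates to symmetric momentum variables.

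## 2 The Kinematics of the Diagonal Overlap

We use the variables of [2]. The target has mass $M$ and initially no transverse momentum. After the scattering it has $P'^+=(1-\zeta)P^+$ and $\vec P'_\perp=-\vec\Delta_\perp$. We allow both signs of $\zeta$, so that the diagonal region for quarks is $\max(0,\zeta)<x<1$. Following [5,6] we introduce the total momentum fractions of the spectators before and after the scattering:

$$
z_1=1-x,\qquad z_2=\frac{1-x}{1-\zeta},\qquad r_i=\frac1{z_i},\qquad \vec v=z_2\vec\Delta_\perp . \tag{1}
$$

The diagonal region is $r_1,r_2>1$, and

$$
t=-\frac{M^2(z_1-z_2)^2+\vec v^{\,2}}{z_1z_2}. \tag{2}
$$

Consider an $n$-particle state, $n\ge2$, whose struck quark has fraction $1-z$ and transverse momentum $\vec k$. We describe the spectators by $y_i=x_i/z$ and $\vec\kappa_i=\vec k_{\perp i}+y_i\vec k$. These variables are the same in the initial and final wavefunctions of [2], whereas $\vec k'=\vec k-\vec v$. The Jacobian $z_1^{n-2}$ and the prefactor $(1-\zeta)^{1-n/2}$ of the overlap formula combine to $(z_1z_2)^{(n-2)/2}$.

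For target helicity $\lambda$ we therefore collect all functions $z^{(n-2)/2}\psi^\lambda_n$ into one vector $\Psi^\lambda(z)$. It belongs to a Hilbert space that does not depend on $z$. The scalar product integrates over $\vec k,y_i,\vec\kappa_i$ and sums over $n$, the parton quantum numbers and the choice of struck quark. Translations of $\vec k$ are represented by $U(\vec v)=e^{i\vec v\cdot\vec B}$, with $\vec B=-i\,\partial/\partial\vec k$. The overlap is

$$
O_{\lambda'\lambda}=\big\langle\Psi^{\lambda'}(z_2),\,U(\vec v)\,\Psi^\lambda(z_1)\big\rangle . \tag{3}
$$

With $v_{R,L}=v^1\pm iv^2$, the result of [2,3] reads

$$
O_{\uparrow\uparrow}=O_{\downarrow\downarrow}=\frac{2\sqrt{r_1r_2}}{r_1+r_2}\left[H-\frac{(r_1-r_2)^2}{4r_1r_2}\,E\right], \tag{4}
$$

$$
O_{\uparrow\downarrow}=\sqrt{r_1r_2}\,\frac{v_L}{2M}\,E,\qquad O_{\downarrow\uparrow}=-\sqrt{r_1r_2}\,\frac{v_R}{2M}\,E . \tag{5}
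$$

For a spinless target one has simply $O=H$.

We assume throughout that the wavefunctions have definite $J^z$ and respect parity and time reversal. Then (4) and (5) define functions $H$ and $E$ that are symmetric in $r_1,r_2$. We also assume that the quark density $q(x)=\|\Psi^\lambda(1-x)\|^2$ is locally bounded on $0<x<1$. No continuity is assumed, and functions that agree almost everywhere are identified. Renormalization schemes that violate the positivity expressed by (3) lie outside our discussion.

## 3 The Double Distributions of Deeply Virtual Compton Scattering

The double distribution representation [1,4] is

$$
H(x,\zeta,t)=\Big(1-\frac\zeta2\Big)\int d^2\alpha\;h(\alpha,t)\,\delta\big(1-x-\alpha_1-(1-\zeta)\alpha_2\big)+D\text{-term}, \tag{6}
$$

and likewise for $E$ with $e(\alpha,t)$. We allow $h$ and $e$ to be arbitrary distributions supported in the square $0\le\alpha_1,\alpha_2\le1$. The other standard forms then reduce to (6), as recalled in the Appendix. The $D$-term vanishes in the diagonal region, where

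$$
H=\frac{r_1+r_2}{2}\,Rh,\qquad E=\frac{r_1+r_2}{2}\,R\,e,\qquad Rf=\int d^2\alpha\,f(\alpha)\,\delta(1-\alpha\cdot r). \tag{7}
$$

Here $\alpha\cdot r=\alpha_1r_1+\alpha_2r_2$. We say that a *covariant completion exists at $t$* if (7) holds for all $r_1,r_2>1$ with some $h$ and $e$. This definition leaves terms concentrated at $x=1$ unconstrained. Theorem 3 gives conditions under which they are absent.

When $\operatorname{Im}r_1$ and $\operatorname{Im}r_2$ have the same sign, define the holomorphic function

$$
\mathcal Cf(r_1,r_2)=\frac1{2\pi i}\int d^2\alpha\,\frac{f(\alpha)}{1-\alpha\cdot r}. \tag{8}
$$

Put $\sigma=\alpha_1+\alpha_2$, $\epsilon=\min_i|\operatorname{Im}r_i|$ and $\ell=1+\max_i|r_i|$. If $\sigma\le1/(2\ell)$, then $|1-\alpha\cdot r|\ge\frac12$. Otherwise $|\operatorname{Im}\alpha\cdot r|\ge\epsilon/(2\ell)$. A distribution supported in a compact convex set is bounded by finitely many derivatives of the test function on that set [16, Sec. 2.3]. Hence

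$$
|\mathcal Cf|\le C\,(\ell^2/\epsilon)^N \tag{9}
$$

for some constants $C$ and $N$. The boundary values exist as distributions in $r_1,r_2$, and

$$
Rf=\mathcal Cf(r_1+i0,r_2+i0)-\mathcal Cf(r_1-i0,r_2-i0). \tag{10}
$$

We also need a class of functions that are always of the form $Rf$. The half-plane $\operatorname{Re}r>1$ corresponds to the disk $|z-\frac12|<\frac12$, which is the same disk in $x=1-z$. For an integer $N\ge0$, let $\mathcal A_N$ be the Banach space of functions holomorphic for $\operatorname{Re}r_1,\operatorname{Re}r_2>1$ with

$$
|F|\le C\,[d(z_1)\,d(z_2)]^{-N},\qquad d(z)=\frac14-\Big|z-\frac12\Big|^2=\frac{\operatorname{Re}r-1}{|r|^2}. \tag{11}
$$

**Lemma 1.** *There is a continuous linear map $F\mapsto f$ from $\mathcal A_N$ to distributions supported in the triangle $\alpha_i\ge0$, $\sigma\le1$, such that $Rf=F$ for $r_1,r_2>1$.*

*Proof.* The function $F_0=F/(r_1r_2)^{2N+2}$ is absolutely integrable on the lines $\operatorname{Re}r_i=\rho>1$. Its inverse Laplace transform $\varphi(s_1,s_2)$ is continuous, supported in $s_i\ge0$, and bounded by $C(\rho-1)^{-2N}e^{\rho(s_1+s_2)}$. Choosing $\rho=1+1/(1+s_1+s_2)$ gives $|\varphi|\le C(1+s_1+s_2)^{2N}e^{s_1+s_2}$. As in [7,11], set

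$$
f_0(\alpha)=\int_0^\infty d\tau\,\tau\,e^{-\tau}\varphi(\tau\alpha),\qquad \sigma<1. \tag{12}
$$

Then $|f_0|\le C(1-\sigma)^{-2N-2}$. Substituting $s=\tau\alpha$, we find for $r_i>1$

$$
Rf_0=\int d^2s\,\varphi(s)\int_0^\infty\frac{d\tau}{\tau}\,e^{-\tau}\,\delta\Big(1-\frac{s\cdot r}{\tau}\Big)=\int d^2s\,\varphi(s)\,e^{-s\cdot r}=F_0 . \tag{13}
$$

We extend $f_0$ to the closed triangle by subtracting from each test function its Taylor polynomial of degree $2N+1$ in $\sigma$, taken about $\sigma=1$ at fixed $\alpha_1/\alpha_2$. This does not affect (13), because the lines $\alpha\cdot r=1$ miss the edge $\sigma=1$ of the triangle.

It remains to restore the powers of $r_i$. Define $T_i$ by its action on a test function $\chi$:

$$
\int d^2\alpha\,(T_if)\,\chi=\int d^2\alpha\,f(\alpha)\int_0^1du\,(\partial_i\chi)(u\alpha). \tag{14}
$$

This operator is continuous. It preserves support in the triangle, which is convex and contains the origin. Since $-\int_0^1du\,\delta'(1-u\,\alpha\cdot r)=\delta(1-\alpha\cdot r)$, we have $RT_if=r_i\,Rf$. Thus $f=(T_1T_2)^{2N+2}f_0$ has the required properties. ∎

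## 4 The Analyticity of the Light-Cone Fock Wavefunctions

Each term of (10) continues in both variables to the same side of the real axis. For a scalar product this has the following consequence.

**Lemma 2.** *Let $0<\eta\le\pi$. Let $\Phi(u)$ be a measurable Hilbert space valued function on the real line with $\|\Phi(u)\|\le Ce^{N|u|}$. Suppose that, as distributions,*

$$
\langle\Phi(u_2),\Phi(u_1)\rangle=K_+(u_1+i0,u_2+i0)-K_-(u_1-i0,u_2-i0), \tag{15}
$$

*where $K_\pm$ is holomorphic for $0<\pm\operatorname{Im}u_i<\eta$ and*

$$
|K_\pm|\le C\prod_{i=1,2}\frac{e^{N|\operatorname{Re}u_i|}}{\big[\,|\operatorname{Im}u_i|\,(\eta-|\operatorname{Im}u_i|)\,\big]^N}. \tag{16}
$$

*Then $\Phi$ extends holomorphically to $|\operatorname{Im}u|<\eta/2$, and there*

$$
\|\Phi(u)\|\le C'\,e^{N'|\operatorname{Re}u|}\,(\eta/2-|\operatorname{Im}u|)^{-N'} .
$$

*Proof.* Let $\omega(u)=\cosh^{-L}(u/4)$ with an integer $L>4N$. This function is holomorphic and nonzero for $|\operatorname{Im}u|\le\pi$, and decays like $e^{-L|\operatorname{Re}u|/4}$. The Fourier transform $\hat\Phi(\nu)=\int du\,e^{i\nu u}\omega(u)\Phi(u)$ satisfies

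$$
\|\hat\Phi(\nu)\|^2=\int du_1du_2\,e^{i\nu(u_1-u_2)}\,\omega(u_1)\,\omega(u_2)\,(K_+-K_-). \tag{17}
$$

By Cauchy's theorem, the integral of either term over a pair of horizontal lines in its domain is independent of the lines. As they approach the real axis, it converges to the pairing with the boundary value. This follows from the boundary value theorem for functions of power growth [16, Sec. 3.1], applied on unit squares. The decay of $\omega$ makes the bounds summable.

For large positive $\nu$, choose

$$
(\operatorname{Im}u_1,\operatorname{Im}u_2)=\Big(\eta-\frac1\nu,\ \frac1\nu\Big)\ \text{ for }K_+,\qquad \Big(-\frac1\nu,\ -\eta+\frac1\nu\Big)\ \text{ for }K_- .
$$

In both terms the exponential has modulus $e^{2-\eta\nu}$, and (16) contributes a factor $\nu^{2N}$. For negative $\nu$, interchange the two lines. Therefore

$$
\|\hat\Phi(\nu)\|\le C(1+|\nu|)^Ne^{-\eta|\nu|/2}.
$$

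The inverse Fourier integral for $\omega\Phi$ thus converges for $|\operatorname{Im}u|<\eta/2$ and is bounded by $C(\eta/2-|\operatorname{Im}u|)^{-N-1}$. Dividing by $\omega$ completes the proof. ∎

For a real transverse vector $\vec p$, let $\Phi^\lambda_{\vec p}(z)=U(z\vec p)\Psi^\lambda(z)$. This is the wavefunction of a target with transverse momentum $\vec p$, written in terms of the physical transverse momentum of the spectator system.

**Theorem 1.** *Suppose that (3), (4) and (7) hold in the physical region of $\zeta$ and $t$.*

*(i) If $h$ and $e$ are holomorphic in $t$, as distributions in $\alpha$, in some neighborhood of $t=0$, then each $\Phi^\lambda_{\vec p}$ is real analytic on $0<z<1$.*

*(ii) If they are holomorphic in the plane cut along $t\ge t_0>0$, then $\Phi^\lambda_{\vec p}$ extends holomorphically to*

$$
\Omega_\theta=\Big\{z:\ |\arg z|<\theta,\ \ \operatorname{Re}z^{-\pi/(2\theta)}>1\Big\},\qquad \sin^2\theta=\min\left(1,\frac{t_0}{4(M^2+\vec p^{\,2})}\right), \tag{18}
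$$

*where $0<\theta\le\pi/2$.*

The domain $\Omega_\theta$ is a petal around the interval $0<z<1$, with half opening angle $\theta$ at $x=1$. For $\theta=\pi/2$ it is the disk. For the proton, with $t_0=4m_\pi^2$ and $\vec p=0$, one has $\sin\theta=m_\pi/M$. The hypothesis on $t$ is the usual analyticity of form factors, assumed here for the distributions whose moments they are.

*Proof.* Put $M_\perp^2=M^2+\vec p^{\,2}$. The scalar product $\langle\Phi^\lambda_{\vec p}(z_2),\Phi^\lambda_{\vec p}(z_1)\rangle$ equals $O_{\lambda\lambda}$ at $\vec v=(z_1-z_2)\vec p$. By (2) it is evaluated at the physical value

$$
t(r_1,r_2)=M_\perp^2\Big(2-\frac{r_1}{r_2}-\frac{r_2}{r_1}\Big). \tag{19}
$$

For $\pm\operatorname{Im}r_i>0$ define

$$
K_\pm=\sqrt{r_1}\sqrt{r_2}\left[\mathcal Ch-\frac{(r_1-r_2)^2}{4r_1r_2}\,\mathcal Ce\right], \tag{20}
$$

with $h$ and $e$ taken at $t(r_1,r_2)$.

We first treat (ii). Writing $r_1/r_2=e^{\chi+i\psi}$ with $|\psi|<\pi$, we have

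$$
t=2M_\perp^2\,(1-\cosh\chi\cos\psi-i\sinh\chi\sin\psi).
$$

This can be real and positive only for $\chi=0$, where $t=4M_\perp^2\sin^2(\psi/2)$. Hence $t$ avoids the cut whenever $|\psi|<2\theta$.

Fix $1<a<b$ and $0<\eta<\pi$. Put $\gamma=\pi/(2\theta)$ and change variables by

$$
r^\gamma=\frac{a+b\,e^u}{1+e^u}. \tag{21}
$$

The strip $0\le\operatorname{Im}u\le\eta$ is mapped into a compact subset of the sector $0\le\arg r<2\theta$, $r\ne0$. The lower strip is mapped to its mirror image. When $u_1$ and $u_2$ lie in the same strip, $t(r_1,r_2)$ therefore stays in a compact subset of the cut plane.

Enclose this subset by a contour in the cut plane and write

$$
h(\alpha,t)=\oint\frac{dt'}{2\pi i}\,\frac{h(\alpha,t')}{t'-t},
$$

and similarly for $e$. By the uniform boundedness principle, (9) holds uniformly in $t'$. The factor $1/(t'-t(r_1,r_2))$ is holomorphic and bounded. Hence (4), (7) and (10) imply (15). From (21) we have $|\operatorname{Im}r|\ge c\,e^{-|\operatorname{Re}u|}\,|\operatorname{Im}u|$ on the strips, for some $c>0$, so (9) implies (16). For real $u$ the norm of $\Phi^\lambda_{\vec p}$ is bounded, because $q$ is locally bounded.

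Lemma 2 now gives holomorphy in the lens

$$
\left|\arg\frac{r^\gamma-a}{b-r^\gamma}\right|<\frac\eta2 .
$$

As $\eta\to\pi$, $a\to1$ and $b\to\infty$, these lenses increase to the half-plane $\operatorname{Re}r^\gamma>1$. The extensions agree on the real axis and hence with each other. This proves (ii).

For (i), take $\gamma=1$, $\eta=\pi/2$ and a short interval $[a,b]$ around any given $r>1$. Then $r_1/r_2$ is close to $1$ on both strips, so that $t$ stays in the assumed neighborhood. The same argument applies. ∎

The theorem has several direct consequences.

1. **Parton densities.** The density $q(1-z)=\langle\Psi(\bar z),\Psi(z)\rangle$ is real analytic, and in case (ii) it is holomorphic in $\Omega_\theta$. Inserting a bounded operator gives the same result for the helicity and transversity densities, and for the contribution of each Fock sector.

2. **Generalized distributions.** The overlap (3) equals $\langle\Phi^{\lambda'}_{-\vec\Delta_\perp}(z_2),\Phi^\lambda_{\vec 0}(z_1)\rangle$. Thus $H$ and $E$ are real analytic in $x$ throughout the diagonal region, at every physical $\zeta$ and $t$ with $\vec\Delta_\perp\neq0$. This needs analyticity of $h$ and $e$ only near $t=0$.

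3. **Cutoffs.** A Fock component that vanishes on an interval of $x$ vanishes identically. A sharp cutoff $\Lambda_c$ on the invariant mass of Fock states, with quark mass $m>0$, gives $q(x)=0$ for $x<m^2/\Lambda_c^2$. Unless $q$ vanishes on all of $0<x<1$, no choice of the $n+1\to n-1$ term yields a completion analytic at $t=0$. Densities with kinks, or splines with genuine knots, are excluded in the same way.

For a spinless target only the holomorphic prefactor in (20) changes. Antiquarks are treated by charge conjugation.

## 5 The Diagonal Representation of Deeply Virtual Compton Scattering

For $M\ne0$ the scalar product used above involves a varying $t$, whereas (7) is a condition at fixed $t$. This mismatch disappears for a complex transverse momentum whose square is $-M^2$.

Let $\mu\ge M$ and $\vec c=(\sqrt{\mu^2-M^2},\,i\mu)$, so that $\vec c^{\,2}=-M^2$. In this section we assume that the weighted wavefunction

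$$
\Phi^\lambda(z)=U(z\vec c)\,\Psi^\lambda(z)\quad\text{satisfies}\quad\|\Phi^\lambda(z)\|\le C\,[z(1-z)]^{-N},\qquad0<z<1 . \tag{22}
$$

Up to a sign, $\vec b=z\vec B$ is the impact parameter of the quark [17]. Thus $\|\Phi^\lambda\|^2$ is the integral of $e^{-2\mu b_y}$ against the impact parameter density. It equals $H(x,0,t)$ at $t=4\mu^2$.

Let $\vec c_\phi$ be $\vec c$ rotated by a real angle $\phi$, and let $\Phi^\lambda_\phi(z)=U(z\vec c_\phi)\Psi^\lambda(z)$. Since $\Psi^\lambda$ has definite $J^z$, the vector $\Phi_\phi^\lambda$ is obtained from $\Phi^\lambda$ by a unitary operator independent of $z$. With $\mu_\pm=\mu\pm\sqrt{\mu^2-M^2}$, the vector $\vec v=z_1\vec c-z_2\vec c_\phi^{\,*}$ has components

$$
v_L=\mu_+z_1+\mu_-e^{-i\phi}z_2,\qquad v_R=-\mu_-z_1-\mu_+e^{i\phi}z_2 . \tag{23}
$$

Inserting $\vec v^{\,2}=v_Lv_R$ in (2) gives

$$
t(\phi)=2M^2+\mu_+^2e^{i\phi}+\mu_-^2e^{-i\phi}, \tag{24}
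$$

which is independent of $z_1$ and $z_2$. This curve is the ellipse with foci $0$ and $4M^2$ through $t(0)=4\mu^2$. Let $\mathcal E_\mu$ be the closed region it bounds. It contains the spacelike interval $-4(\mu^2-M^2)\le t\le0$, and for $\mu=M$ it reduces to the segment $0\le t\le4M^2$.

We must check that $H$ and $E$ are defined there. Write (3) as a Fourier integral over $\vec B$. By (22), rotational symmetry and the Schwarz inequality, it converges for $|\operatorname{Im}\vec v|\le\mu(z_1+z_2)$. With $w=\sqrt{\vec v^{\,2}}$, the angular integration produces $J_0(|\vec B|w)$ in (4) and $v_{L,R}\,J_1(|\vec B|w)/w$ in (5). Hence (4) and (5) remain valid for complex $\vec v$. The functions $H$ and $E$ are holomorphic in $\vec v^{\,2}$ inside the parabola $|\operatorname{Im}w|=\mu(z_1+z_2)$, and continuous up to it. This region is convex, and $|\operatorname{Im}w|\le|\operatorname{Im}\vec v|$, so its image under (2) contains $\mathcal E_\mu$.

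On the ellipse the overlap factorizes:

$$
O_{\lambda'\lambda}\Big|_{t=t(\phi)}=\big\langle\Phi^{\lambda'}_\phi(\bar z_2),\,\Phi^\lambda(z_1)\big\rangle . \tag{25}
$$

The conjugation of $z_2$ matters only when we continue to complex values below.

**Theorem 2.** *Assume (22), with $\mu\ge M$ for a spinless target or $\mu>M>0$ for spin $\frac12$. The following statements are equivalent.*

*(a) A covariant completion exists at the single value $t=4\mu^2$.*

*(b) Each $\Phi^\lambda$ extends holomorphically to the disk $|z-\frac12|<\frac12$, with $\|\Phi^\lambda(z)\|\le C\,d(z)^{-N}$ for some $C$ and $N$.*

*(c) A covariant completion exists at every $t\in\mathcal E_\mu$, and its double distributions can be chosen holomorphic in the interior of $\mathcal E_\mu$.*

*Proof.* Clearly (c) implies (a).

Assume (a). By (25) at $\phi=0$, the scalar product $\langle\Phi^\lambda(z_2),\Phi^\lambda(z_1)\rangle$ is the discontinuity of (20), now with $t=4\mu^2$ fixed. Put $r=1+e^u$ and $\eta=\pi$. Since $\operatorname{Im}r=e^{\operatorname{Re}u}\sin(\operatorname{Im}u)$ and $|r|\ge|\operatorname{Im}r|$, the bound (9) gives (16). The bound for real $u$ follows from (22). Lemma 2 yields holomorphy for $|\operatorname{Im}u|<\pi/2$, which is the half-plane $\operatorname{Re}r>1$. There

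$$
d(z)=\frac{e^{\operatorname{Re}u}\cos(\operatorname{Im}u)}{|1+e^u|^2}\le e^{-|\operatorname{Re}u|}\Big(\frac\pi2-|\operatorname{Im}u|\Big),
$$

so the estimate of the lemma implies the bound in (b).

Assume (b). The functions (25) lie in $\mathcal A_N$, uniformly in $\phi$. For spin $\frac12$ we must also extract $E$, although $v_L$ and $v_R$ can vanish. From (23),

$$
\mu_+e^{i\phi}v_L+\mu_-e^{-i\phi}v_R=z_1\big(\mu_+^2e^{i\phi}-\mu_-^2e^{-i\phi}\big).
$$

Hence (5) gives

$$
E=2M\sqrt{\frac{r_1}{r_2}}\ \frac{\mu_+e^{i\phi}\,O_{\uparrow\downarrow}-\mu_-e^{-i\phi}\,O_{\downarrow\uparrow}}{\mu_+^2e^{i\phi}-\mu_-^2e^{-i\phi}} . \tag{26}
$$

The denominator has modulus at least $\mu_+^2-\mu_-^2>0$. Equation (4) then gives $H$. Since $|r_1+r_2|>2$, both $2H/(r_1+r_2)$ and $2E/(r_1+r_2)$ lie in a bounded subset of some $\mathcal A_{N'}$ for $t$ on the ellipse.

For $t$ in the interior, Cauchy's integral over the ellipse defines holomorphic functions of $t$ with values in $\mathcal A_{N'}$. For real $r_i$ they agree with the functions already defined. Lemma 1 now supplies $h$ and $e$, which proves (c). ∎

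The double distributions may be symmetrized in $\alpha_1,\alpha_2$, as time reversal requires. Note also that (a) follows from the physical region, by continuation in $t$ at fixed $\zeta$, if the double distributions of Theorem 1(ii) have $t_0\ge4\mu^2$ and are continuous up to $t=4\mu^2$.

The scope of Theorem 2 depends on the target.

* For a massless spinless target at $t=0$ one takes $\mu=0$. No localization is needed, and $\Phi=\Psi$.
* For the physical pion $t_0=4M^2$. The theorem applies with $\mu=M$, provided (22) holds at the two-pion threshold. It then concerns $0\le t\le4M^2$. This interval fixes the continuation to spacelike $t$, but the theorem does not guarantee that the continuation exists.
* For the physical proton $t_0<4M^2$, so only Theorem 1 applies. Theorem 2 covers proton models with faster transverse decay.

We now turn to the region of pair annihilation. A vector function $X(r)$, holomorphic for $\operatorname{Re}r>1$, is of *Hardy class* if

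$$
\mathcal N[X]=\sup_{\rho>1}\int\frac{dy}{2\pi}\,\|X(\rho+iy)\|^2<\infty .
$$

By the Paley–Wiener theorem this means that $X(r)=\int_0^\infty ds\,e^{-s(r-1)}g(s)$, with $\int ds\,\|g\|^2=\mathcal N[X]$. For a function $F(r_1,r_2)$ continued from the diagonal region, define

$$
I[F](x,\zeta)=(1-x)\int_{-\infty}^\infty\frac{dy}{2\pi}\ \frac{F\big(1+ixy,\ 1+i(x-\zeta)y\big)}{1-i(1-x)y}. \tag{27}
$$

Both arguments run along the boundary of the disk. Up to a change of variables, this is the integral obtained in [11] under assumptions on auxiliary functions.

**Theorem 3.** *In the setting of Theorem 2, suppose that $\Phi$ (for spin 0) or each $\sqrt r\,\Phi^\lambda$ (for spin $\frac12$) is of Hardy class. Then for $t\in\mathcal E_\mu$, $0\le\zeta<1$ and $x\ne0,\zeta$, the formulae*

$$
H=I[H]\quad(\text{spin }0),\qquad\quad E=I[E],\quad H+E=\frac{2-\zeta}{1-x}\,I\!\left[\frac{H+E}{r_1+r_2}\right]\quad(\text{spin }\tfrac12) \tag{28}
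$$

*define a covariant completion that is integrable in $x$. The right-hand sides contain only diagonal overlaps. Any other completion without terms concentrated at $x=1$ differs from it by a $D$-term and a double distribution supported in $\alpha_1+\alpha_2\ge1$. For spin 0 the completion (28) obeys, in both regions,*

$$
|H(x,\zeta,t)|\le\frac{1-x}{\sqrt{|x(x-\zeta)|}}\ \mathcal N[\Phi]. \tag{29}
$$

*Proof.* Take first $t=t(\phi)$. From (4),

$$
\frac{2(H+E)}{r_1+r_2}=\frac{O_{\uparrow\uparrow}}{\sqrt{r_1r_2}}+\frac12\Big(\frac1{r_1}+\frac1{r_2}\Big)E .
$$

Together with (25) and (26), this shows that each argument of $I$ in (28) is a finite sum of terms $F=\langle X_2(\bar r_2),X_1(r_1)\rangle$ with $X_i$ of Hardy class. For such a term use (12) with $\varphi(s)=e^{s_1+s_2}\langle g_2(s_2),g_1(s_1)\rangle$. Since $\int_S^\infty d\tau\,e^{-\tau}/\tau\le e^{-S}/S$, Hilbert's inequality gives

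$$
\int_{\sigma<1}d^2\alpha\,|f_0|\le\int d^2s\,\frac{\|g_1(s_1)\|\,\|g_2(s_2)\|}{s_1+s_2}\le\pi\sqrt{\mathcal N[X_1]\,\mathcal N[X_2]}. \tag{30}
$$

Now repeat (13) for arbitrary positive $r_i\ne1$. The restriction $\sigma<1$ becomes a step function:

$$
Rf_0=\int d^2s\,\theta(p)\,e^{-p}\,\langle g_2(s_2),g_1(s_1)\rangle,\qquad p=\frac{s_1x+s_2(x-\zeta)}{1-x}. \tag{31}
$$

The integral converges absolutely by Young's inequality. We insert

$$
\theta(p)\,e^{-p}=\int\frac{dy}{2\pi}\,\frac{e^{-ipy}}{1-iy},
$$

use Plancherel's theorem and rescale $y$ by $1-x$. This gives $Rf_0=I[F]$. In the diagonal region $p>0$, so the result equals $F$.

Thus (28) derives from integrable double distributions. The Appendix converts them to the form (6) and proves the uniqueness statement. The Schwarz inequality applied to (27) gives (29). For $t$ inside the ellipse, $F$ is the average of its boundary values with respect to harmonic measure. This holds for real $r_i$ and hence for complex $r_i$, and all statements follow by averaging. ∎

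The part of a double distribution with $\alpha_1+\alpha_2>1$ belongs to antiquarks and is fixed by their diagonal overlap. What remains is concentrated on $\alpha_1+\alpha_2=1$, like the $D$-term, and no diagonal overlap determines it.

## 6 The Wavefunctions at One Loop and in Factorized Models

We first show that the angle in (18) cannot be increased. Consider a quark of mass $m$ that carries the helicity of the target, and a scalar spectator of mass $m_s$. Take

$$
\Psi(z,\vec k)=\frac{\sqrt z}{\vec k^{\,2}+\Lambda(z)},\qquad\Lambda(z)=m^2z+m_s^2(1-z)-M^2z(1-z), \tag{32}
$$

with the measure $d^2k/(16\pi^3)$. Apart from a constant and a factor $x$, this is the common factor of the one-loop wavefunctions in [2]. For any nonreal $z_*$, the choice $m_s=M|z_*|$, $m=M|1-z_*|$ gives $\Lambda(z)=M^2(z-z_*)(z-\bar z_*)$.

To evaluate (3), multiply the two denominators by $r_1$ and $r_2$ and combine them with a Feynman parameter $u$. Put

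$$
\frac1\sigma=ur_1+(1-u)r_2,\qquad\alpha_1=u\sigma,\qquad\alpha_2=(1-u)\sigma .
$$

After a shift of $\vec k$ and use of (2), the combined denominator is $[\vec k^{\,2}+\Lambda(\sigma)-\alpha_1\alpha_2t]/\sigma$. Since $d^2\alpha\,\delta(1-\alpha\cdot r)$ reduces to $\sigma^2du$, we obtain $E=0$ and

$$
h(\alpha,t)=\frac1{16\pi^2}\,\frac{\theta(1-\sigma)}{\Lambda(\sigma)-\alpha_1\alpha_2t},\qquad q(1-z)=\frac1{16\pi^2}\,\frac z{\Lambda(z)}. \tag{33}
$$

Because $\alpha_1\alpha_2\le\sigma^2/4$, the function $h$ is holomorphic in the plane cut from

$$
t_0=4M^2\min_{r\ge1}|1-rz_*|^2 . \tag{34}
$$

The unconstrained minimum lies at $r=\operatorname{Re}(1/z_*)$. This exceeds $1$ precisely when $z_*$ is in the disk, or equivalently when $M^2>m^2+m_s^2$. In that case

$$
t_0=4M^2\sin^2(\arg z_*),
$$

which is the anomalous threshold of the triangle graph [18]. The density (33) has a pole at $z_*$. Hence every point of the disk with $|\arg z|\ge\theta$ is singular in some example that satisfies the hypotheses of Theorem 1(ii), with $\vec p=0$.

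Next consider a factorized wavefunction $\Psi=g(z)\,G(\vec k)$, with $g$ real and power bounded at the endpoints, and $G$ Gaussian. Its overlap is proportional to $g(z_1)g(z_2)e^{-\kappa\vec v^{\,2}}$ with $\kappa>0$. If $g$ is holomorphic with power growth in the disk, Lemma 1 gives a double distribution that is entire in $t$. By Theorem 2 this condition on $g$ is also necessary.

We may choose $g$ bounded, with the circle as its natural boundary. The largest domain possible in Theorem 1(ii) for $\Psi$ therefore contains $\Omega_\theta$ and is contained in the part of the disk with $|\arg z|<\theta$. For $t_0\ge4M^2$ these two sets coincide.

The pion models of [10] use $g=\sqrt q$ in the chiral limit, so that at $t=0$ the overlap is $\sqrt{q(1-z_1)\,q(1-z_2)}$. Theorem 2 with $\mu=M=0$ decides which densities are admissible: $\sqrt q$ must be holomorphic with power growth in the disk. For $q=30x^2(1-x)^2$ this holds, and (12) reproduces the known result $f_0=30\,(1-2\sigma+6\alpha_1\alpha_2)$ [9].

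The second density used in [10] is

$$
q\propto x^2(1-x)^2\,(1-c_1s+c_2s^2),\qquad s=\sqrt{x(1-x)},\qquad c_1=2.9342,\quad c_2=2.2911 . \tag{35}
$$

Since $c_1^2<4c_2$, the quadratic has two nonreal roots, with $|s|^2=1/c_2$ and $\operatorname{Re}s=c_1/(2c_2)$. They correspond to points of the disk when $|\frac14-s^2|<\frac14$, which is equivalent to $c_1^2>4+2c_2$. Here $c_1^2\approx8.610$ and $4+2c_2\approx8.582$. Thus $q$ has simple zeros in the disk, $\sqrt q$ has branch points there, and this overlap has no exact covariant completion. The zeros lie close to the circle, at $|x-\frac12|\approx0.497$, and a small change of the parameters moves them outside.

Such an obstruction need not be visible in a numerical inversion. Consider finite sums of terms $z^j\chi_j$ with $j\ge2$, where each $\chi_j$ involves finitely many oscillator functions of $\vec k$. They satisfy the hypotheses of Theorem 3 for every $\mu>M$, and they are dense among normalizable wavefunctions. Every normalizable wavefunction is therefore arbitrarily close in norm to one with an exact completion at all $t$.

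## 7 Conclusions

The overlap representation of deeply virtual Compton scattering can be written down for any set of light-cone wavefunctions. We have shown that double distributions analytic in $t$ exist only if the wavefunctions are holomorphic in the momentum fraction of the struck quark. The $t$-channel threshold fixes the opening angle of the domain. Under these assumptions parton densities are real analytic, and each Fock component is determined by its values on an arbitrarily short interval of $x$.

For states satisfying (22), holomorphy with power growth in the disk $|x-\frac12|<\frac12$ is both necessary and sufficient for a covariant completion. In the Hardy class, the quark part of the $n+1\to n-1$ overlap is a diagonal overlap along the boundary of this disk.

Some limitations remain. Analyticity of the double distributions in $t$ is a hypothesis, which we have not derived from QCD. For targets with $t_0<4M^2$, including the physical proton, our condition is necessary but is not shown to be sufficient, and the optimal domain is only bracketed. Contributions of $D$-term type require additional information.

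## Appendix: Translation to Symmetric Variables

In Ji's variables $\bar x=(x-\zeta/2)/(1-\zeta/2)$ and $\xi=\zeta/(2-\zeta)$ one has $r_{1,2}=(1\pm\xi)/(1-\bar x)$. The usual arguments of a double distribution are $\beta=1-\alpha_1-\alpha_2$ and $\bar\alpha=\alpha_2-\alpha_1$. The unit square becomes $|\beta|+|\bar\alpha|\le1$, and

$$
Rf=(1-\bar x)\int d^2\alpha\,f\,\delta(\bar x-\beta-\bar\alpha\xi).
$$

Thus (6) is the Polyakov–Weiss form [4]. In (28), $H+E$ has this form without a $D$-term, while $E$ and the spinless $H$ have Pobylitsa's form [6]. The $n$-th moments in $\bar x$ are therefore polynomials in $\xi$ of degree at most $n$ and $n+1$, respectively.

To convert to (6), use $1-\bar x=(1-\beta)-\bar\alpha\xi$ under the integral. This produces a term $\xi g(\beta,\bar\alpha)$. Following [4], write

$$
g=\delta(\beta)D(\bar\alpha)+\partial_\beta\chi,\qquad D=\int d\beta\,g,
$$

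where $\chi$ is again supported in the rhombus. Integration by parts shows that $\xi\,\partial_\beta\chi$ and $\partial_{\bar\alpha}\chi$ have the same transform. The remainder is the $D$-term.

Finally we recall why the completion is unique for $\beta>0$ [9,15]. Let $f$ be the difference of two double distributions whose transforms agree for all $\bar x>|\xi|$, including $\bar x=1$, at small $\xi$. Differentiating $j$ times at $\xi=0$ gives $\partial_\beta^jf_j=0$ for $\beta>0$, where $f_j=\int d\bar\alpha\,\bar\alpha^jf$. Since $f_j$ vanishes for $\beta>1$, it vanishes for all $\beta>0$. A compactly supported distribution in $\bar\alpha$ is determined by its moments, so $f=0$ for $\beta>0$.
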